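\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathcal P}}
\def\W{{\mathcal W}}
\def\Law{{\mathrm{Law}}}
\def\dv{{\mathrm{div}\,}}

\title[The independent projection as a gradient flow]{The independent projection as a gradient flow: A short proof by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Why does steepest descent of relative entropy over product measures produce a diffusion? Lacker proved that the Jordan-Kinderlehrer-Otto scheme, constrained to product measures, converges to a McKean-Vlasov process called the \emph{independent projection}. We give a short and direct proof. One Taylor expansion shows that a step of the scheme is, up to a summable error, an Euler step in which the Brownian motion runs for an \emph{exponentially distributed} time. Gr\"onwall's inequality does the rest. The argument needs no subsequences, no superposition principle, and no displacement convexity. It gives a rate of convergence for every square-integrable product initial law, even one of infinite entropy. As an application, we reprove Lacker's theorem on long-time limit points without parabolic regularity theory.
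\end{abstract}

\maketitle

\section{Introduction}

Let $d$ and $n$ be positive integers, set $N=dn$, and write points of $\R^N$ as $\bm x=(x^1,\ldots,x^n)$ with $x^i\in\R^d$. Throughout, $f:\R^N\to\R$ is a $C^1$ function with $L$-Lipschitz gradient and $Z:=\int e^f<\infty$, and
\[
\rho_*(d\bm x)=Z^{-1}e^{f(\bm x)}\,d\bm x .
\]
We write $\bm x^{-i}$ for the coordinates other than $x^i$, and $\nu^i$ and $\nu^{-i}$ for the corresponding marginals of a probability measure $\nu$. Averaging the $i$th component of $\nabla f$ over the other coordinates gives the vector field
\[
b^i_\nu(y):=\int\nabla_if(y,\bm x^{-i})\,\nu^{-i}(d\bm x^{-i}),\qquad
\bm b_\nu(\bm x):=\big(b^1_\nu(x^1),\ldots,b^n_\nu(x^n)\big).
\]
The \emph{independent projection} of the Langevin diffusion for $\rho_*$, as defined by Lacker \cite{Lacker}, is the solution of
\begin{equation}\label{eq:SDE}
d\bm X_t=\bm b_{\mu_t}(\bm X_t)\,dt+\sqrt2\,d\bm B_t,\qquad \mu_t=\Law(\bm X_t).
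\end{equation}
Here $\mu_0$ is a product measure, and $\bm B$ is a standard Brownian motion in $\R^N$ independent of $\bm X_0$. We give new proofs of two theorems about this process.

\subsection{The gradient flow property}
The principal one, \cite[Theorem 2.2]{Lacker}, identifies $(\mu_t)$ as the small-step limit of the Jordan-Kinderlehrer-Otto (JKO) scheme for $H(\cdot\,|\,\rho_*)$ over product measures.

The idea of our proof is easiest to see if we ignore the drift. Suppose $\bm U$ and $\bm Y$ are optimally coupled samples from two consecutive iterates, with step size $\tau$. The first-order condition for the scheme says that
\[
\E\varphi(\bm U)\approx\E(\varphi-\tau\Delta\varphi)(\bm Y),
\]
with an error controlled by the Hessian of $\varphi$. The usual course is to fix $\varphi$, send $\tau\to0$, and study the resulting PDE. Instead we keep $\tau$ fixed and \emph{solve} $\varphi-\tau\Delta\varphi=g$. The solution is $\varphi(\bm x)=\E g(\bm x+\sqrt2\bm B_S)$, where $S$ is an independent exponential time of mean $\tau$. Thus $\bm Y$ is close in law to $\bm U+\sqrt2\bm B_S$. The errors are small enough to be added up, and the exponential times average out by the law of large numbers.

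\subsection{Long-time behavior}
The second theorem, \cite[Theorem 2.4]{Lacker}, says that under a dissipativity condition the limit points of $\mu_t$ solve the mean field equations, and that entropy converges as well. We obtain the equations from the first-order condition of the scheme, and the convergence of entropy from a comparison with Brownian motion over a short time.

\section{Main results}

Let $\P_2^{\otimes n}$ be the set of product probability measures on $(\R^d)^n$ with finite second moment. We write $\W_p$ for the $p$-Wasserstein distance, $\|\cdot\|_p$ for the $L^p$ norm of a random vector, and $\gamma_s$ for the law of $\sqrt2\bm B_s$. Measures are identified with their densities when these exist. Let $H(\nu)=\int\nu\log\nu$, with $H(\nu)=\infty$ if $\nu$ has no density. Since $f$ grows at most quadratically, the relative entropy of any $\nu$ with finite second moment is
\[
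F(\nu):=H(\nu\,|\,\rho_*)=H(\nu)-\int f\,d\nu+\log Z\in[0,\infty].
\]

\subsection{The gradient flow property}
Given $\mu_0\in\P_2^{\otimes n}$ and $\tau>0$, set $\nu_0=\mu_0$ and choose successively
\begin{equation}\label{eq:JKO}
\nu_k\in\operatorname*{argmin}_{\nu\in\P_2^{\otimes n}}\Big(F(\nu)+\frac1{2\tau}\W_2^2(\nu,\nu_{k-1})\Big),\qquad k\ge1.
\end{equation}
Minimizers exist because $F$ has weakly compact sublevel sets, the product measures form a weakly closed set, and $\W_2$ is weakly lower semicontinuous. Put $\mu^\tau_0=\mu_0$, and $\mu^\tau_t=\nu_k$ for $(k-1)\tau<t\le k\tau$.

\begin{theorem}\label{th:JKO}
Let $\mu_0\in\P_2^{\otimes n}$ and $T>0$. There is a constant $C$ such that, for all $\tau\in(0,1]$ and every choice of minimizers in \eqref{eq:JKO},
\[
\sup_{0\le t\le T}\W_1(\mu^\tau_t,\mu_t)\le C\tau^{1/4}.
\]
In particular, for every $t\ge0$, the measures $\mu^\tau_t$ converge weakly to $\mu_t$ as $\tau\downarrow0$.
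\end{theorem}

The last assertion is \cite[Theorem 2.2]{Lacker}, where $\mu_0$ is also assumed to have a density. We do not claim that the exponent $1/4$ is sharp.

\begin{remark}
If $F(\mu_0)<\infty$, then $F(\mu^\tau_t)\le F(\mu_0)$, so the densities $d\mu^\tau_t/d\rho_*$ are uniformly integrable. In that case Theorem \ref{th:JKO} also yields weak convergence in $L^1(\R^N)$, the mode of convergence used in \cite{JKO}.
\end{remark}

\subsection{Long-time behavior}
A measure $\mu\in\P_2^{\otimes n}$ solves the \emph{mean field equations} if
\begin{equation}\label{eq:MF}
\mu^i(dy)\ \propto\ \exp\Big(\int f(y,\bm x^{-i})\,\mu^{-i}(d\bm x^{-i})\Big)\,dy,\qquad i=1,\ldots,n.
\end{equation}

\begin{theorem}\label{th:longtime}
Let $\mu_0\in\P_2^{\otimes n}$, and assume that for some $c_1\in\R$ and $c_2>0$,
\begin{equation}\label{eq:dissipative}
\bm x\cdot\nabla f(\bm x)\le c_1-c_2|\bm x|^2,\qquad \bm x\in\R^N.
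\end{equation}
Then every sequence $t_m\to\infty$ has a subsequence along which $\W_2(\mu_{t_m},\mu_*)\to0$ and $F(\mu_{t_m})\to F(\mu_*)$, for some solution $\mu_*$ of \eqref{eq:MF}.
\end{theorem}

This is \cite[Theorem 2.4]{Lacker}, without the assumption that $f$ is $C^2$. We do not revisit the results of \cite{Lacker} on concave $f$ or on path-space entropy.

\subsection{Related work}
The proof of the gradient flow property in \cite{Lacker} adapts that of Jordan, Kinderlehrer, and Otto \cite{JKO}. It extracts a convergent subsequence, passes to the limit in a discrete weak formulation, proves that the limit is continuous in time, and identifies it through the superposition principle \cite{Trevisan}. We keep the two starting points of \cite{JKO}, the first variation and the telescoping energy estimate, together with the coordinatewise use of them in \cite{Lacker}. Everything after that is replaced by Lemma \ref{le:Stein} and a coupling.

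A different route is the theory of Ambrosio, Gigli, and Savar\'e \cite{AGS}. It gives better rates for functionals that are semiconvex along generalized geodesics, but one must then identify the abstract flow with \eqref{eq:SDE}, as is pointed out in \cite[Remark 3.4]{Lacker}. Ghosh, Lu, Nowicki, and Zhang \cite{GLNZ} use this theory to study a cyclic version of \eqref{eq:JKO} for strongly concave $f$. Bernton \cite{Bernton} and Durmus, Majewski, and Miasojedow \cite{DMM} analyze Gaussian Euler schemes from the gradient flow point of view, also by means of displacement convexity.

Lemma \ref{le:Stein} is an instance of Stein's method. In dimension one, $1-\tau\Delta$ is the Stein operator for the Laplace distribution studied by Pike and Ren \cite{PikeRen}; see \cite{Gaunt} for bounds on the solution of its Stein equation. The link between resolvents and exponential times is classical. Our contribution is to observe that the first-order condition for \eqref{eq:JKO} is exactly the input this method needs. We are not aware of an earlier proof of convergence of a JKO scheme along these lines.

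For Theorem \ref{th:longtime}, the plan of combining compactness with finite total dissipation is that of \cite[Section 6]{Lacker}. The proof there differentiates entropy along the Fokker-Planck equation and invokes density bounds and interior H\"older estimates. We avoid these steps. The estimate \eqref{eq:Girsanov} that replaces the regularity theory already appears, in essence, in the proof of \cite[Lemma 6.1]{Lacker}, where it is used only to show that entropy is finite.

\subsection{Outline}
Section \ref{se:prelim} records basic estimates and the Stein lemma. Section \ref{se:JKO} proves Theorem \ref{th:JKO}. From optimal transport, that proof uses only the existence of optimal couplings, the triangle inequality, and the Kantorovich-Rubinstein formula, which expresses $\W_1(\nu,\nu')$ as the supremum of $\int g\,d(\nu-\nu')$ over $1$-Lipschitz $g$; see \cite[Chapters 4--6]{Villani}. Section \ref{se:longtime} proves Theorem \ref{th:longtime} and is not needed for Theorem \ref{th:JKO}.

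\section{Preliminaries: The drift and a Stein estimate}\label{se:prelim}

\subsection{The drift}
For an integrable random vector $\bm Y$, abbreviate $D(\bm Y):=\bm b_{\Law(\bm Y)}(\bm Y)$. The field $\bm b_\nu$ is $L$-Lipschitz, and $|b^i_\nu-b^i_{\nu'}|\le L\W_1(\nu,\nu')$ pointwise. Hence, with $\Lambda=(1+\sqrt n)L$,
\begin{equation}\label{eq:Lip}
\|D(\bm Y)-D(\bm Y')\|_p\le\Lambda\|\bm Y-\bm Y'\|_p,\qquad
\|D(\bm Y)\|_p\le|\nabla f(0)|+\Lambda\|\bm Y\|_p,\qquad p=1,2.
\end{equation}
The usual Picard iteration therefore gives a unique solution of \eqref{eq:SDE}, with $\|\bm X_t\|_2$ locally bounded in $t$. The $i$th coordinate of each iterate is a function of $(X^i_0,B^i)$, so $\mu_t\in\P_2^{\otimes n}$. Directly from the equation,
\begin{equation}\label{eq:Holder}
\|\bm X_t-\bm X_s\|_2\le(t-s)\sup_{s\le r\le t}\|D(\bm X_r)\|_2+\sqrt{2N(t-s)},\qquad s\le t.
\end{equation}

\subsection{A Stein estimate}
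By a \emph{test function} we mean a smooth function on $\R^N$ whose derivatives of every positive order are bounded. Let $\bm\zeta=\sqrt{2S}\,\bm G$, where $S$ is exponential with mean $\tau$ and $\bm G$ is an independent standard Gaussian vector in $\R^N$.

\begin{lemma}\label{le:Stein}
Let $\bm Y$ and $\bm V$ be square-integrable random vectors in $\R^N$ such that
\begin{equation}\label{eq:Stein}
\E\big[(\bm Y-\bm V)\cdot\nabla\varphi(\bm Y)\big]=\tau\,\E\Delta\varphi(\bm Y)
\end{equation}
for every test function $\varphi$. Then, with $\bm\zeta$ independent of $\bm V$,
\[
\W_1\big(\Law(\bm Y),\Law(\bm V+\bm\zeta)\big)\le\frac{\E|\bm Y-\bm V|^2}{2\sqrt\tau}.
\]
\end{lemma}

\begin{proof}
Let $g$ be a $1$-Lipschitz test function, and let $P_sg(\bm x)=\E g(\bm x+\sqrt{2s}\,\bm G)$. Define the test function
\[
\varphi(\bm x):=\E g(\bm x+\bm\zeta)=\frac1\tau\int_0^\infty e^{-s/\tau}P_sg(\bm x)\,ds.
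\]
Since $\Delta P_sg=\partial_sP_sg$, integration by parts in $s$ gives $\varphi-\tau\Delta\varphi=g$. For a unit vector $v$, Gaussian integration by parts gives
\[
|\partial_v^2P_sg(\bm x)|=\frac1{\sqrt{2s}}\Big|\E\big[(v\cdot\bm G)\,\partial_vg(\bm x+\sqrt{2s}\,\bm G)\big]\Big|\le\frac1{\sqrt{\pi s}},
\]
and integrating in $s$ yields $|\partial_v^2\varphi|\le\tau^{-1/2}$. By \eqref{eq:Stein},
\begin{align*}
\E g(\bm V+\bm\zeta)-\E g(\bm Y)&=\E\big[\varphi(\bm V)-\varphi(\bm Y)+\tau\Delta\varphi(\bm Y)\big]\\
&=\E\big[\varphi(\bm V)-\varphi(\bm Y)-(\bm V-\bm Y)\cdot\nabla\varphi(\bm Y)\big].
\end{align*}
By Taylor's formula, this is at most $\E|\bm Y-\bm V|^2/(2\sqrt\tau)$. Mollification extends the bound to all $1$-Lipschitz $g$, and the Kantorovich-Rubinstein formula gives the claim.
\end{proof}

\section{Proof of Theorem \ref{th:JKO}}\label{se:JKO}

Fix $\tau\in(0,1]$, and set $K=\lceil T/\tau\rceil$, $\ell=1+\log(1/\tau)$, and $w_k=\W_2(\nu_k,\nu_{k-1})$. Constants $C$ may change from line to line, and depend only on $d$, $n$, $f$, $T$, and the second moment of $\mu_0$.

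\subsection{The energy estimate}
Using $\nu_{k-1}$ as a competitor in \eqref{eq:JKO} gives $w_k^2\le2\tau(F(\nu_{k-1})-F(\nu_k))$. Sum this over $k\ge2$, recall that $F\ge0$, and use an arbitrary $\sigma\in\P_2^{\otimes n}$ as a competitor in the first step:
\begin{equation}\label{eq:energy}
\sum_{k\ge1}w_k^2\le w_1^2+2\tau F(\nu_1)\le\W_2^2(\sigma,\mu_0)+2\tau F(\sigma).
\end{equation}
The product measure $\sigma=\mu_0*\gamma_\tau$ satisfies $\W_2^2(\sigma,\mu_0)\le2N\tau$. Its density is at most $(4\pi\tau)^{-N/2}$, so $F(\sigma)\le C\ell$. Since also $\W_2^2(\nu_k,\mu_0)\le k\sum_jw_j^2$, we obtain
\begin{equation}\label{eq:apriori}
\sum_{k\ge1}w_k^2\le C\tau\ell,\qquad\max_{k\le K}\int|\bm x|^2\,\nu_k(d\bm x)\le C\ell .
\end{equation}

\subsection{Each step is almost an Euler step}
Fix $k\ge1$. For each $i$, let $(Y^i,U^i)$ be a $\W_2$-optimal coupling of $(\nu_k^i,\nu_{k-1}^i)$, and take these pairs to be independent. Then $\bm Y\sim\nu_k$ and $\bm U\sim\nu_{k-1}$. Moreover $\|\bm Y-\bm U\|_2=w_k$, because any coupling of $\nu_k$ and $\nu_{k-1}$ also couples their marginals.

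Fix $i$, and let $\xi:\R^d\to\R^d$ be bounded and $C^1$ with bounded derivative. Form $\bm Y_\epsilon$ from $\bm Y$ by replacing $Y^i$ with $Y^i+\epsilon\xi(Y^i)$. Its law is a product measure, and hence a competitor in \eqref{eq:JKO}. For small $|\epsilon|$ the map $\mathrm{id}+\epsilon\xi$ is a diffeomorphism. Since $F(\nu_k)<\infty$, minimality and the change of variables formula give
\[
0\le-\E\log\det\big(I+\epsilon\nabla\xi(Y^i)\big)-\E\big[f(\bm Y_\epsilon)-f(\bm Y)\big]+\frac1{2\tau}\E\big[|\bm Y_\epsilon-\bm U|^2-|\bm Y-\bm U|^2\big].
\]
The right side vanishes at $\epsilon=0$ and is differentiable there by dominated convergence. Its derivative is therefore zero, that is,
\begin{equation}\label{eq:EL}
\E\big[(Y^i-U^i)\cdot\xi(Y^i)\big]=\tau\,\E\big[\nabla_if(\bm Y)\cdot\xi(Y^i)+\dv\xi(Y^i)\big].
\end{equation}

Set $\bm V=\bm U+\tau D(\bm Y)$. As $\E[\nabla_if(\bm Y)\,|\,Y^i]=b^i_{\nu_k}(Y^i)$, equation \eqref{eq:EL} reads
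\[
\E\big[(Y^i-V^i)\cdot\xi(Y^i)\big]=\tau\,\E\,\dv\xi(Y^i).
\]
The pair $(Y^i,V^i)$ is independent of $\bm Y^{-i}$. Taking $\xi=\nabla_i\varphi(\cdot,\bm x^{-i})$, integrating against $\nu_k^{-i}(d\bm x^{-i})$, and summing over $i$, we obtain exactly \eqref{eq:Stein}. So Lemma \ref{le:Stein} applies.

With $\bm\zeta$ independent of $(\bm Y,\bm U)$, define the error of the Euler step from $\nu_{k-1}$ by
\[
\delta_k:=\W_1\big(\nu_k,\ \Law(\bm U+\tau D(\bm U)+\bm\zeta)\big).
\]
For $k\le K$, Lemma \ref{le:Stein}, \eqref{eq:Lip}, and \eqref{eq:apriori} give
\[
\delta_k\le\frac{\|\bm Y-\bm U-\tau D(\bm Y)\|_2^2}{2\sqrt\tau}+\tau\|D(\bm Y)-D(\bm U)\|_1
\le\frac{w_k^2}{\sqrt\tau}+C\tau^{3/2}\ell+\Lambda\tau w_k .
\]
Using $\tau w_k\le\tau^{-1/2}w_k^2+\tau^{5/2}$ and \eqref{eq:apriori} once more, we conclude that
\begin{equation}\label{eq:sum}
\sum_{k=1}^K\delta_k\le C\sqrt\tau\,\ell\le C\tau^{1/4}.
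\end{equation}

\subsection{Coupling the scheme to the diffusion}
Let $0=S_0<S_1<\cdots$ have i.i.d.\ exponential increments of mean $\tau$, independent of $(\bm X_0,\bm B)$. The vectors $\bm\zeta_k=\sqrt2(\bm B_{S_k}-\bm B_{S_{k-1}})$ are then i.i.d.\ copies of $\bm\zeta$, independent of $\bm X_0$. Starting from $\bm Y_0=\bm X_0$, we construct $\bm Y_k\sim\nu_k$ recursively. Put
\[
\widehat{\bm Y}_k=\bm Y_{k-1}+\tau D(\bm Y_{k-1})+\bm\zeta_k,
\]
and, using fresh independent randomness, sample $\bm Y_k$ given $\widehat{\bm Y}_k$ according to a $\W_1$-optimal coupling of $\Law(\widehat{\bm Y}_k)$ and $\nu_k$. By construction $\bm Y_{k-1}$ is independent of $\bm\zeta_k$, so $\|\bm Y_k-\widehat{\bm Y}_k\|_1=\delta_k$.

Summing the recursion and subtracting \eqref{eq:SDE} gives
\[
\bm Y_k-\bm X_{k\tau}=\sum_{j=0}^{k-1}\int_{j\tau}^{(j+1)\tau}\big(D(\bm Y_j)-D(\bm X_s)\big)\,ds+\sqrt2\big(\bm B_{S_k}-\bm B_{k\tau}\big)+\sum_{j=1}^k\big(\bm Y_j-\widehat{\bm Y}_j\big).
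\]
Let $a_k=\|\bm Y_k-\bm X_{k\tau}\|_1$, and suppose $k\le K$. By \eqref{eq:Lip} and \eqref{eq:Holder}, the $j$th integrand has $L^1$ norm at most $\Lambda a_j+C\sqrt\tau$. Since $S_k$ has mean $k\tau$ and variance $k\tau^2$,
\[
\E|\bm B_{S_k}-\bm B_{k\tau}|^2=N\,\E|S_k-k\tau|\le N\tau\sqrt k\le C\sqrt\tau .
\]
Together with \eqref{eq:sum}, these bounds give
\[
a_k\le\Lambda\tau\sum_{j<k}a_j+C\tau^{1/4}.
\]
The discrete Gr\"onwall inequality yields $a_k\le C\tau^{1/4}$ for all $k\le K$. Finally, for $(k-1)\tau<t\le k\tau$,
\[
\W_1(\mu^\tau_t,\mu_t)\le a_k+\|\bm X_{k\tau}-\bm X_t\|_1\le C\tau^{1/4},
\]
again by \eqref{eq:Holder}. This proves Theorem \ref{th:JKO}. \hfill\qedsymbol

\section{Proof of Theorem \ref{th:longtime}}\label{se:longtime}

We now assume \eqref{eq:dissipative}, and constants $C$ do not depend on time. Recall that convergence in $\W_p$ is equivalent to convergence of the integrals of all continuous functions that are $O(1+|\bm x|^p)$ \cite[Theorem 6.9]{Villani}. In particular, a family of laws under which $|\bm x|^2$ is uniformly integrable is $\W_2$-precompact.

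\subsection{Compactness}

\begin{lemma}\label{le:compact}
The family $(\mu_t)_{t\ge0}$ is $\W_2$-precompact, and $t\mapsto\mu_t$ is uniformly continuous for $\W_2$.
\end{lemma}

\begin{proof}
Independence gives $\E[\bm X_t\cdot D(\bm X_t)]=\E[\bm X_t\cdot\nabla f(\bm X_t)]$. By It\^o's formula and \eqref{eq:dissipative},
\[
\frac d{dt}\E|\bm X_t|^2\le2(c_1+N)-2c_2\E|\bm X_t|^2 .
\]
Thus $M:=\sup_t\|\bm X_t\|_2<\infty$, and uniform continuity follows from \eqref{eq:Lip} and \eqref{eq:Holder}.

Next, $|b^i_{\mu_t}(y)-\nabla_if(y,0)|\le LM$. Applying \eqref{eq:dissipative} at points with only one nonzero block, and summing over the blocks, gives
\[
\bm x\cdot\bm b_{\mu_t}(\bm x)\le nc_1+\sqrt n\,LM|\bm x|-c_2|\bm x|^2 .
\]
Consequently $(\bm b_{\mu_t}\cdot\nabla+\Delta)|\bm x|^4\le C-c_2|\bm x|^4$. Conditionally on $\bm X_0$, the process solves an ordinary SDE with Lipschitz drift from a deterministic point, so all its moments are finite. It\^o's formula then gives $\E[|\bm X_t|^4\,|\,\bm X_0]\le\Theta^2$ for all $t$, where $\Theta=|\bm X_0|^2+C$ is integrable. By the conditional Jensen and Markov inequalities,
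\[
\sup_{t\ge0}\E\big[|\bm X_t|^21_{\{|\bm X_t|>R\}}\big]\le\E\min\big(\Theta,\Theta^2/R^2\big).
\]
The right side tends to zero as $R\to\infty$ by dominated convergence.
\end{proof}

\subsection{Convergence of entropy}
We use a standard consequence of Girsanov's theorem \cite[Proposition 1]{Lehec}. If $W$ is a Brownian motion in some filtration and $u$ is progressively measurable, then the law of $W+\int_0^\cdot u_s\,ds$ on $[0,h]$ has entropy at most $\frac12\E\int_0^h|u_s|^2ds$ relative to Wiener measure.

Let $0<h\le t$. Apply this bound on $[t-h,t]$ conditionally on $\bm X_{t-h}$, project to time $t$, and average using the joint convexity of relative entropy. This gives
\begin{equation}\label{eq:Girsanov}
H(\mu_t\,|\,\mu_{t-h}*\gamma_h)\le\frac14\int_{t-h}^t\|D(\bm X_s)\|_2^2\,ds\le Ch .
\end{equation}
If $\sigma$ has finite second moment, then $\log(\sigma*\gamma_h)$ is bounded above, and by Jensen's inequality it is bounded below by a quadratic function. We may thus rewrite \eqref{eq:Girsanov} as
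\begin{equation}\label{eq:entropybound}
H(\mu_t)\le Ch+\int\log(\mu_{t-h}*\gamma_h)\,d\mu_t .
\end{equation}
In particular, $F(\mu_t)<\infty$ for every $t>0$.

Now let $t_m\to\infty$. By Lemma \ref{le:compact}, we may pass to a subsequence along which $\mu_{t_m}\to\mu_*\in\P_2^{\otimes n}$ in $\W_2$. Then $\int f\,d\mu_{t_m}\to\int f\,d\mu_*$. As $F$ is lower semicontinuous, $F(\mu_{t_m})\to F(\mu_*)$ will follow once we show that $\limsup_mH(\mu_{t_m})\le H(\mu_*)$.

Fix $h>0$. Take a further subsequence which realizes this limit superior and along which $\mu_{t_m-h}$ converges in $\W_2$, say to $\sigma$. Since $\gamma_h$ is Lipschitz, $\mu_{t_m-h}*\gamma_h$ converges uniformly to $q:=\sigma*\gamma_h$. For $\eta>0$ the function $\log(q+\eta)$ is bounded and continuous, so \eqref{eq:entropybound} gives
\[
\limsup_mH(\mu_{t_m})\le Ch+\int\log(q+\eta)\,d\mu_* .
\]
As $\eta\downarrow0$, the integral decreases to $\int\log q\,d\mu_*$, which is at most $H(\mu_*)$ because $H(\mu_*\,|\,q)\ge0$. Sending $h\downarrow0$ proves the claim.

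\subsection{The mean field equations}
It remains to show that $\mu_*$ solves \eqref{eq:MF}. Fix $i$ and $\xi\in C^1_c(\R^d;\R^d)$, and consider the $\W_1$-continuous functional
\[
\Psi(\nu):=\int\big(\nabla_if(\bm x)\cdot\xi(x^i)+\dv\xi(x^i)\big)\,\nu(d\bm x).
\]
Run the scheme \eqref{eq:JKO} starting from $\mu_1$, which has finite entropy. By \eqref{eq:EL}, $|\Psi(\nu_k)|\le\|\xi\|_\infty w_k/\tau$. Hence \eqref{eq:energy}, with $\sigma$ equal to the starting point, gives
\[
\int_0^\infty\Psi(\mu^\tau_t)^2\,dt=\tau\sum_{k\ge1}\Psi(\nu_k)^2\le2\|\xi\|_\infty^2F(\mu_1).
\]
By Theorem \ref{th:JKO}, $\Psi(\mu^\tau_t)\to\Psi(\mu_{1+t})$ as $\tau\downarrow0$, so Fatou's lemma gives $\int_1^\infty\Psi(\mu_t)^2dt<\infty$. The integrand is uniformly continuous in $t$ by Lemma \ref{le:compact}, and an integrable, uniformly continuous function vanishes at infinity. Therefore $\Psi(\mu_*)=0$.

The function $u(y)=\int f(y,\bm x^{-i})\,\mu_*^{-i}(d\bm x^{-i})$ is $C^1$, with $\nabla u=b^i_{\mu_*}$. We have just shown that
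\[
\int(\nabla u\cdot\xi+\dv\xi)\,d\mu_*^i=0,\qquad \xi\in C^1_c(\R^d;\R^d).
\]
Choosing $\xi=e^{-u}\psi$ with $\psi\in C_c^\infty(\R^d;\R^d)$ gives $\int e^{-u}\,\dv\psi\,d\mu_*^i=0$. The measure $e^{-u}\mu_*^i$ thus has zero distributional gradient, and so it is a multiple of Lebesgue measure. This is \eqref{eq:MF}, and the proof of Theorem \ref{th:longtime} is complete. \hfill\qedsymbol

\end{document}
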